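\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\S}{{\mathbb S}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Dir}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Spectral gap for a Boltzmann system]{An elementary proof of the
spectral gap for a linearized multi-species Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the spectral-gap estimate of Daus,
J\"ungel, Mouhot, and Zamponi for the linearized Boltzmann operator of a gas
mixture. A collision is viewed as the exchange of one Gaussian coordinate, and
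the species index as one of the coordinates that are not exchanged. The mixture
is then no harder than a single gas. The proof uses no mono-species spectral
gap, no compactness, and no kernel representation of the gain term. It yields an
explicit constant that involves neither the densities nor the number of species,
and it needs no comparison between diagonal and off-diagonal collision kernels.
The original formula for the constant is also recovered.
\end{abstract}

\maketitle


\section{Introduction}

The subject of this note is the coercivity of the linearized Boltzmann operator
for a mixture of gases with equal particle masses and with cut-off hard or
Maxwellian potentials. We begin with the known proofs.

For a single species, Grad \cite{Gra63} obtained a spectral gap from the
compactness of the non-local part of the operator. Explicit estimates were reached
in three stages. The operator for Maxwell molecules was diagonalized in
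\cite{WUB70,Bob88}. Baranger and Mouhot \cite{BaMo05} reduced hard potentials to
that case by a geometric argument. Mouhot \cite{Mou06} then used Grad's kernel
bounds to pass to the norm weighted by the collision frequency.

For mixtures, the estimate is the main result of Daus, J\"ungel, Mouhot, and
Zamponi \cite[Theorem 3]{DJMZ16}. They deduce the existence of a gap from the
compactness theorem of \cite{BGPS13}. Under the additional hypothesis
$B_{ij}\le\beta B_{ii}$, they compute a constant by combining the theorem of
\cite{Mou06} with an analysis of the collisions between different species.
Briant and Daus \cite{BrDa16} extended the latter argument to unequal masses, and
removed the additional hypothesis for power-law kernels with a common exponent.
For species-dependent exponents, that method still needs a hypothesis of this
kind; see \cite[Remark 1]{BoTa24}.

We replace both chains of arguments by three short lemmas. Beyond elementary
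integration, they use only the fact that the Hermite polynomials form an
orthonormal basis.

\subsection{Linearized Boltzmann collision operator}

Let $n\ge1$, $\rho_1,\ldots,\rho_n>0$, $\rho=\sum_i\rho_i$, and
$M_i(v)=\rho_i(2\pi)^{-3/2}e^{-|v|^2/2}$. For $f=(f_1,\ldots,f_n)$, set
$h_i=M_i^{-1/2}f_i$ and
$$
  L_i(f)=\sum_{j=1}^n\int_{\R^3\times\S^2}B_{ij}(r,\cos\vartheta)M_i^{1/2}M_j^*
  (h_i'+h_j'^*-h_i-h_j^*)\,dv^*d\sigma .
$$
Here $r=|v-v^*|$, $\cos\vartheta=\sigma\cdot(v-v^*)/r$, and the superscripts
indicate evaluation at $v^*$ and at
\begin{equation}\label{vprime}
  v'=\frac{v+v^*}{2}+\frac r2\sigma,\qquad v'^*=\frac{v+v^*}{2}-\frac r2\sigma .
\end{equation}

\subsection{Assumptions on the collision kernels}

We keep the labels of \cite{DJMZ16} and suppose, for all $i,j$:
\begin{itemize}
\item[(A1)] $B_{ij}=B_{ji}$.
\item[(A2)] $B_{ij}(r,\cos\vartheta)=\Phi_{ij}(r)b_{ij}(\cos\vartheta)$.
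\item[(A3)] $C_1r^\gamma\le\Phi_{ij}(r)\le C_2(r+r^{-\delta})$ for $r>0$, where
$C_1,C_2>0$, $\gamma\in[0,1]$, $\delta\in(0,1)$.
\item[(A4)] $0<b_{ij}\le C_3$ almost everywhere in $[-1,1]$.
\end{itemize}
This version of (A4) is weaker than the one in \cite{DJMZ16}, which requires,
among other things, $0<b_{ij}\le C_3|\sin\vartheta||\cos\vartheta|$. The following
condition is used only in part (ii) of the theorem.
\begin{itemize}
\item[(A6)] There is $\beta>0$ such that $B_{ij}\le\beta B_{ii}$ for all $i,j$.
\end{itemize}
To quantify the positivity of the angular parts, we fix $b_*>0$ such that
\begin{equation}\label{bstar}
  \operatorname{meas}\big\{t\in[0,1]:t\,b_{ij}(1-2t^2)<b_*\big\}\le\frac1{192}
  \quad\mbox{for all }i,j.
\end{equation}
This is possible since, by (A4), the left-hand side tends to zero as $b_*\to0$.
For hard spheres ($b_{ij}=1$), one can take $b_*=1/192$.

\subsection{Notation and definitions}

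We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L_v^2=L^2(\R^3;\R^n)$, and we set
$$
  \nu_{ij}=\int_{\R^3\times\S^2}B_{ij}M_j^*\,dv^*d\sigma,\qquad
  \nu_i=\sum_{j=1}^n\nu_{ij},\qquad
  \|f\|_\H^2=\sum_{i=1}^n\int_{\R^3}f_i^2\nu_i\,dv .
$$
The domain of $L$ is $\D=\{f\in L_v^2:(\nu_if_i)_i\in L_v^2\}$, on which
$\|\cdot\|_\H$ is finite. The Dirichlet form is $\Dir(f)=-(f,L(f))$.

Let $\N^m$ be the $5n$-dimensional space of functions
$f_i=M_i^{1/2}(\alpha_i+u_i\cdot v+e_i|v|^2)$ with $\alpha_i,e_i\in\R$ and
$u_i\in\R^3$. Let $\N$ be the subspace on which $u_i$ and $e_i$ do not depend on
$i$. Both spaces lie in $\D$, since $\nu_i$ grows at most linearly. The
$L^2_v$-orthogonal projections onto $\N^m$ and $\N$ are called $\varPi^m$ and
$\varPi^L$. By conservation of momentum and energy, $L$ vanishes on $\N$.

The formula of \cite{DJMZ16} involves the positive constants
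\begin{gather*}
  C^m=\frac{\lambda^m}{\beta\rho},\qquad
  C_k=60n\rho\max_{1\le p,\ell\le5n}|(\psi_p,\psi_\ell)_\H|,\\
  D^b=\min_{i,j}\int_{\R^6\times\S^2}B_{ij}
  \min\Big\{\frac13|v'-v|^2,(|v'|^2-|v|^2)^2\Big\}M_iM_j^*\,dvdv^*d\sigma .
\end{gather*}
Here $(\psi_p)$ is an $L^2_v$-orthonormal basis of $\N^m$, and $\lambda^m>0$ is
any constant such that, for all $i$ and all $f\in\D$,
\begin{equation}\label{mono}
  \frac14\int_{\R^6\times\S^2}B_{ii}(h_i'+h_i'^*-h_i-h_i^*)^2M_iM_i^*\,dvdv^*d\sigma
  \ge\frac{\lambda^m}{\rho_i}\int_{\R^3}(f-\varPi^mf)_i^2\,\nu_{ii}\,dv .
\end{equation}

\subsection{Main result}

\begin{theorem}[Explicit spectral-gap estimate]\label{thm}
Assume (A1)--(A4).
\begin{itemize}
\item[(i)] The null space of $L$ is $\N$, and
\begin{equation}\label{gap}
  -(f,L(f))\ge\lambda\|f-\varPi^Lf\|_\H^2\quad\mbox{for all }f\in\D
\end{equation}
holds with
$$
  \lambda=\lambda_0:=\Big(4+\frac{2400\,C_2C_3}{C_1b_*}\Big)^{-1}.
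$$
\item[(ii)] Under (A6), inequality \eqref{gap} also holds with
$$
  \lambda=\frac{\eta D^b}{8C_k},\qquad
  \eta=\min\Big\{1,\frac{4C^mC_k}{16C_k+D^b}\Big\}.
$$
\end{itemize}
\end{theorem}

This contains all of \cite[Theorem 3]{DJMZ16}. Part (i) already gives an explicit
gap, without (A6), and its constant depends on the mixture only through $C_1$,
$C_2$, $C_3$, and $b_*$. Applied to a single species, it shows that
\eqref{mono} holds with $\lambda^m=\lambda_0\min_i\rho_i$. Part (ii) is a
supplement, included so that the original formula is covered as well.

The proof of (i) has three steps.

{\em Step 1: Collisions at unit rate.} If a velocity component is exchanged at
unit rate along a uniformly random direction, then, on $\N^\perp$, the operator
$-L$ is the identity minus two averages of conditional expectations. These are
bounded by $2/3$ and $1/4$, which leaves a gap of $1/12$.

{\em Step 2: Removal of the slow collisions.} The true rate is small only on a set
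of small probability. Discarding this set costs at most half of the gap.

{\em Step 3: Recovery of the weight.} The collisions in which a given velocity is
not the largest of $v,v^*,v',v'^*$ occur at a bounded rate. In the other
collisions, the Dirichlet form controls the value of $h$ at the largest velocity
by its values at the remaining three.

Several ideas come from earlier work. Comparison with a Maxwellian model is the
strategy of \cite{BaMo05}. Deducing the weighted estimate from the unweighted one
is the strategy of \cite{Mou06}, where truncations of the Maxwellian operator are
also used, for soft potentials. Steps 2 and 3 carry out these two reductions by
more elementary means. Step 1 is a crude substitute for the diagonalization in
\cite{WUB70,Bob88}. It uses the orthogonal decomposition of Hoeffding \cite{Hoe48}
and Efron and Stein \cite{EfSt81}, and it bounds an average of projections through
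their correlations, in the spirit of \cite{CCL03}. The $\omega$-representation of
collisions is classical \cite{CIP94}, and so is the fact that the collision
difference is a mixed second difference; see \cite{Kar26} for a recent use with
Hermite expansions. Our argument relies on the equal masses assumed in
\cite{DJMZ16} and does not cover the unequal masses of \cite{BrDa16}.

Section \ref{sec.prop} rewrites the Dirichlet form as an expectation. Part (i) is
proved in section \ref{sec.gap} and part (ii) in section \ref{sec.formula}.


\section{Properties of the kinetic model}\label{sec.prop}

Let $i,j,v,v^*,\omega$ be independent random variables, where $i$ and $j$ take the
value $\ell$ with probability $\rho_\ell/\rho$, the velocities $v$ and $v^*$ are
standard Gaussian in $\R^3$, and $\omega$ is uniform on $\S^2$. Decompose
$v=x\omega+y$ and $v^*=x^*\omega+y^*$ with $y,y^*\perp\omega$, and define
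$$
  v'=x^*\omega+y,\qquad v'^*=x\omega+y^*,\qquad t=|x-x^*|/r .
$$
This is \eqref{vprime} with $\sigma=k-2(k\cdot\omega)\omega$, where $k=(v-v^*)/r$.
Given $(i,j,v,v^*)$, the variable $t=|k\cdot\omega|$ is uniform on $[0,1]$, and the
law of $\sigma$ is invariant under rotations about $k$. Since
$\cos\vartheta=1-2t^2$, we have $\sin\vartheta\,d\vartheta=4t\,dt$. Hence, for
nonnegative or integrable $F$,
\begin{equation}\label{jac}
  \int_{\S^2}F(\sigma)\,d\sigma=8\pi\,\E[tF(\sigma)\mid i,j,v,v^*].
\end{equation}

We attach the species to the transverse component by setting $Y=(i,y)$ and
$Y^*=(j,y^*)$. Given $\omega$, the variables $x,x^*,Y,Y^*$ are independent, and
$$
  h:=h_i(v),\qquad h':=h_i(v'),\qquad h'^*:=h_j(v'^*),\qquad h^*:=h_j(v^*)
$$
are the values of one function at $(x,Y)$, $(x^*,Y)$, $(x,Y^*)$, and $(x^*,Y^*)$.
Put
$$
  A=h'+h'^*-h-h^*,\qquad W=8\pi\rho\,t\,B_{ij}(r,1-2t^2).
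$$
The two swaps $x\leftrightarrow x^*$ and $Y\leftrightarrow Y^*$ generate a group
$G$ of order four. Each swap preserves the probability law, preserves $r$, $t$,
and (by (A1)) $W$, and changes the sign of $A$. The four elements of $G$ transform
$h$ into $h,h',h'^*,h^*$. Therefore, for every $G$-invariant $U\ge0$ with
$\E[Uh^2]<\infty$,
\begin{equation}\label{sym}
  -\E[UhA]=\tfrac14\E[UA^2]\le4\E[Uh^2].
\end{equation}
By \eqref{jac}, $\nu_i(v)=\E[W\mid i,v]$ and $(f,L(f))=\rho\E[WhA]$. Thus, for
$f\in\D$,
\begin{equation}\label{dict}
  \|f\|^2=\rho\E[h^2],\qquad\|f\|_\H^2=\rho\E[Wh^2],\qquad
  \Dir(f)=\frac\rho4\E[WA^2]\le4\|f\|_\H^2 .
\end{equation}
Finally, $f\perp\N$ means that
\begin{equation}\label{orth}
  \E[h\mid i]=0,\qquad\E[hv]=0,\qquad\E[h|v|^2]=0 .
\end{equation}


\section{Explicit spectral gap estimate}\label{sec.gap}

\subsection{Collisions at unit rate}

Let $H_p$ be the Hermite polynomials, normalized by
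$e^{sx-s^2/2}=\sum_{p\ge0}s^pH_p(x)/\sqrt{p!}$. They form an orthonormal basis for
the standard Gaussian measure on $\R$. For fixed unit vectors $\xi,\zeta$,
comparing coefficients in
$\E[e^{sv\cdot\xi-s^2/2}e^{zv\cdot\zeta-z^2/2}]=e^{sz\,\xi\cdot\zeta}$ gives
\begin{equation}\label{herm}
  \E[H_p(v\cdot\xi)H_\ell(v\cdot\zeta)]=\delta_{p\ell}(\xi\cdot\zeta)^p .
\end{equation}

\begin{lemma}\label{lem.unit}
If $f\in L^2_v$ and $f\perp\N$, then $\frac14\E[A^2]\ge\frac1{12}\E[h^2]$.
\end{lemma}

\begin{proof}
Since $\E[hh^*]=(\E h)^2=0$, identity \eqref{sym} with $U=1$ reads
$$
  \tfrac14\E[A^2]=\E[h^2]-\E[hh']-\E[hh'^*].
$$
So the following two bounds suffice.

{\em Step 1: $\E[hh']\le\frac23\E[h^2]$.}
Given $(\omega,Y)$, the variables $h$ and $h'$ are independent and identically
distributed. Hence $\E[hh'\mid\omega]$ is the mean square of the function obtained
from $h$ by integrating out $v\cdot\omega$. Fix an orthonormal frame
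$\omega_1,\omega_2,\omega_3$ and expand each $h_i$ in the products
$\prod_{\ell=1}^3H_{p_\ell}(v\cdot\omega_\ell)$. By \eqref{orth}, there is no
constant term. Integrating out $v\cdot\omega_\ell$ keeps exactly the terms with
$p_\ell=0$, so each term is kept for at most two values of $\ell$. Thus
$\sum_{\ell=1}^3\E[hh'\mid\omega=\omega_\ell]\le2\E[h^2]$, and we average over all
frames.

{\em Step 2: $\E[hh'^*]\le\frac14\E[h^2]$.}
In the same way, $\E[hh'^*\mid\omega]$ is the mean square of the function of $x$
obtained by integrating out $Y$. Parseval's identity gives
$$
  \E[hh'^*]=\sum_{p\ge0}s_p,\quad\mbox{where }s_p=\E[a_p(\omega)^2],\quad
  a_p(\xi)=\E[hH_p(v\cdot\xi)].
$$
By \eqref{orth}, $a_0=a_1=0$. Also $\E[a_2(\omega)]=0$, because the average of
$H_2(v\cdot\omega)$ over $\omega$ is a multiple of $|v|^2-3$. The functions
$g_p=\E[a_p(\omega)H_p(v\cdot\omega)\mid v]$ satisfy $\E[hg_p]=s_p$ and are
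mutually orthogonal by \eqref{herm}.

Let $\tilde\omega$ be an independent copy of $\omega$, and let $c_2=\frac14$ and
$c_p=0$ for $p\ge3$. We use \eqref{herm} and $\E[a_2(\omega)]=0$, and then
$2|ab|\le a^2+b^2$, to find for $p\ge2$
$$
  \E[g_p^2]
  =\E\big[a_p(\omega)a_p(\tilde\omega)\big((\omega\cdot\tilde\omega)^p-c_p\big)\big]
  \le s_p\int_0^1|z^p-c_p|\,dz\le\frac{s_p}4 .
$$
Indeed, the integral equals $1/4$ for $p=2$ and $1/(p+1)$ for $p\ge3$. It follows
that
$$
  0\le\E\Big[\Big(h-4\sum_{p=2}^Ng_p\Big)^2\Big]\le\E[h^2]-4\sum_{p=2}^Ns_p ,
$$
and we let $N\to\infty$.
\end{proof}

\subsection{Removal of the slow collisions}

\begin{lemma}\label{lem.slow}
If $f\in\D$ and $f\perp\N$, then $\Dir(f)\ge\frac{\pi}{12}\rho C_1b_*\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\eps=2\pi\rho C_1b_*$. By (A2) and (A3), the $G$-invariant event
$Z=\{W<\eps\}$ can occur only if $r<\frac14$ or $t\,b_{ij}(1-2t^2)<b_*$. The density
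of $v^*$ is at most $(2\pi)^{-3/2}\le1/(4\pi)$. Together with \eqref{bstar}, this
gives
$$
  \P(Z\mid i,v)\le\frac1{4\pi}\cdot\frac{4\pi}{3\cdot4^3}+\frac1{192}=\frac1{96}.
$$
Hence \eqref{sym} with $U=\one_Z$ yields
$\frac14\E[\one_ZA^2]\le\frac1{24}\E[h^2]$. By Lemma \ref{lem.unit},
\[
  \Dir(f)\ge\frac{\rho\eps}4\big(\E[A^2]-\E[\one_ZA^2]\big)
  \ge\frac\eps{24}\|f\|^2.\qedhere
\]
\end{proof}

\subsection{Recovery of the weight}

\begin{lemma}\label{lem.weight}
If $f\in\D$, then $\|f\|_\H^2\le4\Dir(f)+200\pi\rho C_2C_3\|f\|^2$.
\end{lemma}

\begin{proof}
The four images under $G$ of the event $S=\{|x|>|x^*|,\ |y|>|y^*|\}$ partition the
probability space up to a null set. Consequently,
$$
  \E[\one_SWA^2]=\tfrac14\E[WA^2],\qquad
  \E\big[\one_SW\big((h')^2+(h'^*)^2+(h^*)^2\big)\big]=\E[\one_{S^c}Wh^2].
$$
Using $h^2\le4\big(A^2+(h')^2+(h'^*)^2+(h^*)^2\big)$ on $S$, we obtain
$$
  \E[Wh^2]\le\E[WA^2]+5\E[\one_{S^c}Wh^2].
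$$
In view of \eqref{dict} and $W\le8\pi\rho C_2C_3(tr+tr^{-\delta})$, it remains to
show that
\begin{equation}\label{rate}
  \E[\one_{S^c}\,tr\mid i,v]\le4,\qquad\E[tr^{-\delta}\mid i,v]\le1 .
\end{equation}

The event $S^c$ is the union of
$$
  \{|x^*|\ge|x|\}=\{|v'|\ge|v|\}\quad\mbox{and}\quad
  \{|y^*|\ge|y|\}=\{|v'^*|\ge|v|\}.
$$
On the first event, $tr=|x-x^*|\le2|x^*|$. As $x^*$ is standard Gaussian and
independent of $(i,v)$, this event contributes at most $2$. The second event
contributes the same amount, by \eqref{jac} and the substitution
$\sigma\mapsto-\sigma$, which exchanges $v'$ and $v'^*$. This proves the first
bound in \eqref{rate}. The second follows from
\[
  \E[tr^{-\delta}\mid i,v]
  \le\frac12\Big(1+\frac1{4\pi}\int_{|w|<1}\frac{dw}{|w|}\Big)=\frac34 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (i)]
Subtracting $\varPi^Lf$ from $f$ does not change $A$, so we may assume that
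$f\perp\N$. Lemmas \ref{lem.slow} and \ref{lem.weight} then give
$$
  \|f\|_\H^2\le\Big(4+\frac{2400\,C_2C_3}{C_1b_*}\Big)\Dir(f),
$$
which is \eqref{gap}. In particular, $L(f)=0$ implies $f=\varPi^Lf$, so the null
space of $L$ is $\N$.
\end{proof}


\section{The original formula for the constant}\label{sec.formula}

The constant in part (ii) is expressed through the splitting
$f=\varPi^mf+(f-\varPi^mf)$ of \cite[Section 4]{DJMZ16}. We verify it by a condensed
version of the computation made there.

\begin{proof}[Proof of Theorem \ref{thm} (ii)]
By (A6), $\nu_i\le\beta\rho\,\nu_{ii}/\rho_i$. Keeping only the collisions with
$i=j$ in $\Dir$ and using \eqref{mono}, we find that
\begin{equation}\label{Cm}
  C^m\|f-\varPi^mf\|_\H^2\le\Dir(f)\quad\mbox{for }f\in\D .
\end{equation}
Choosing $0\ne f\perp\N^m$ and comparing with \eqref{dict} shows that $C^m\le4$.

Now let $f\in\D$, where again we may assume that $f\perp\N$. Then $g=\varPi^mf$ is
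also orthogonal to $\N$. Hence $g_i=M_i^{1/2}(u_i\cdot v+e_i(|v|^2-3))$ with
$\sum_i\rho_iu_i=0$ and $\sum_i\rho_ie_i=0$. Setting
$\Sigma=\sum_{i,j}(|u_i-u_j|^2+(e_i-e_j)^2)$, we have
$$
  \|g\|^2=\sum_i\rho_i(|u_i|^2+6e_i^2)
  =\frac1{2\rho}\sum_{i,j}\rho_i\rho_j\big(|u_i-u_j|^2+6(e_i-e_j)^2\big)
  \le3\rho\Sigma .
$$
The collision difference of $g$ is
$(u_i-u_j)\cdot(v'-v)+(e_i-e_j)(|v'|^2-|v|^2)$. Averaged over simultaneous
orthogonal transformations of $(v,v^*,\sigma)$, its square becomes
$$
  \tfrac13|u_i-u_j|^2|v'-v|^2+(e_i-e_j)^2(|v'|^2-|v|^2)^2 .
$$
Thus $\Dir(g)\ge D^b\Sigma/4$. With $q=C_k/D^b$, the Cauchy--Schwarz inequality
gives
$$
  \|g\|_\H^2\le\|g\|^2\sum_{p=1}^{5n}\|\psi_p\|_\H^2
  \le3\rho\Sigma\,\frac{C_k}{12\rho}\le q\,\Dir(g).
$$
By \eqref{dict}, $\Dir(g)\le2\Dir(f)+8\|f-g\|_\H^2$. We conclude from \eqref{Cm} and
$C^m\le4$ that
$$
  \|f\|_\H^2\le2\|f-g\|_\H^2+2\|g\|_\H^2
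  \le(2+16q)\|f-g\|_\H^2+4q\,\Dir(f)\le\frac{2+32q}{C^m}\Dir(f).
$$
Since $\eta\le4C^mq/(16q+1)$, we have $\eta D^b/(8C_k)\le C^m/(2+32q)$, and (ii)
follows.
\end{proof}


\end{document}
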